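\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gp}{[\Gamma_{\mathrm{prim}}]}
\newcommand{\tl}{\tilde{\lambda}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
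\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Prime orbit theorems beyond the Anosov directions]{Exponential prime orbit theorems beyond the Anosov directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Zariski dense $\Theta$-Anosov subgroup of a connected semisimple real algebraic group. Chow and Sarkar counted its primitive conjugacy classes, with a power saving error term, by any linear form of the Jordan projection which is positive on the limit cone and orthogonal to the simple roots outside $\Theta$. We prove the same asymptotic formula on an open cone containing every positive form whose inner products with those roots are nonpositive. This includes each simple root in $\Theta$. Such lengths need not be the periods of a flow, and the proof is a version of Dolgopyat's method for matrix products without domination. We also show that the formula fails for some positive forms.
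\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Closed geodesics on a compact negatively curved manifold obey an analogue of the prime number theorem \cite{Mar04}. After Dolgopyat's work on transfer operators \cite{Dol98}, power saving error terms were found for compact surfaces by Pollicott--Sharp \cite{PS98} and for convex cocompact hyperbolic manifolds by Naud \cite{Nau05} and Stoyanov \cite{Sto11}. In higher rank, the role of convex cocompact groups is played by the Anosov subgroups of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12}. The length of a conjugacy class is then a vector, and every linear form gives a counting problem. Sambarino \cite{Sam14,Sam24} found the main term for the forms which depend only on the directions in which the group is Anosov. A power saving for those forms is due to Delarue--Monclair--Sanders \cite{DMS24} in the projective case and to Chow--Sarkar \cite{CS24} in general. This paper is about the other linear forms.

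Let us fix the setting. Let $G$ be a connected semisimple real algebraic group with Cartan subspace $\fa$, closed positive Weyl chamber $\fa^+$, set of simple roots $\Pi$, and Jordan projection $\lambda: G \to \fa^+$. Let $\Theta \subset \Pi$ be nonempty and let $\Gamma < G$ be a torsion-free Zariski dense $\Theta$-Anosov subgroup. Its \emph{limit cone} $\cL \subset \fa^+$ is the smallest closed cone containing $\lambda(\Gamma)$. We call $\psi \in \fa^*$ \emph{positive} if $\psi > 0$ on $\cL - \{0\}$. Let $\Gp$ be the set of conjugacy classes of nontrivial elements of $\Gamma$ which are not proper powers, and put
\[
\cP_\psi(T) := \{[\gamma] \in \Gp: \psi(\lambda(\gamma)) \leq T\}, \qquad \Li(x) := \int_2^x \frac{dt}{\log t}.
\]

\begin{theorem}\label{thm:Simple}
Let $\psi \in \fa^*$ be a positive linear form such that
\begin{equation}\label{eqn:Cone}
\langle \psi, \alpha\rangle \leq 0 \qquad \text{for all } \alpha \in \Pi - \Theta.
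\end{equation}
Then there are $\delta, \eta, C > 0$ such that
\[
\bigl|\#\cP_\psi(T) - \Li\bigl(e^{\delta T}\bigr)\bigr| \leq Ce^{(\delta - \eta)T} \qquad \text{for all } T \geq 1.
\]
\end{theorem}

The main theorem of \cite{CS24} is the case of equality in \eqref{eqn:Cone} for every $\alpha \in \Pi - \Theta$. Those forms fill a cone of dimension $\#\Theta$, whereas the forms above fill a cone of dimension $\#\Pi$. Thus Theorem~\ref{thm:Simple} goes further whenever $\Gamma$ is not Borel Anosov. Since distinct simple roots have nonpositive inner products, we obtain the following.

\begin{corollary}
The conclusion of Theorem~\ref{thm:Simple} holds for each simple root $\alpha \in \Theta$, and for each nonzero combination of such roots with nonnegative coefficients.
\end{corollary}

For example, let $\Gamma < \SL_d(\R)$ be projective Anosov, and let $\lambda_1 \geq \dots \geq \lambda_d$ be the logarithms of the moduli of the eigenvalues. Then Theorem~\ref{thm:Simple} applies to every positive form $\sum_i t_i\lambda_i$ with $t_2 \leq \dots \leq t_{d-1}$, such as $\lambda_1 - \lambda_2$, while \cite{CS24} requires $t_2 = \dots = t_{d-1}$.

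One would like to have the theorem for all positive forms. That statement is false, even without an error term.

\begin{theorem}\label{thm:Counterexample}
Let $G = \SL_2(\R) \times \SL_2(\R)$, $\Pi = \{\alpha_1, \alpha_2\}$, and $\Theta = \{\alpha_1\}$. For every $t > 0$, there is a torsion-free Zariski dense $\Theta$-Anosov subgroup $\Gamma < G$ such that, for the positive form $\psi = \alpha_1 + t\alpha_2$, no $\delta > 0$ satisfies $\#\cP_\psi(T) \asymp e^{\delta T}/T$ as $T \to +\infty$.
\end{theorem}

For this $G$ and $\Theta$, condition \eqref{eqn:Cone} is therefore exact: the prime orbit theorem for $\alpha_1 + t\alpha_2$ holds for all groups for which the form is positive if and only if $t \leq 0$.

\subsection{Spectral gap and uniformity}
For a given group we can go somewhat past \eqref{eqn:Cone}, with locally uniform constants. For a positive form $\psi$ and $\Re(\xi)$ large, the Ruelle zeta function is
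\[
\zeta_\psi(\xi) := \prod_{[\gamma] \in \Gp} \bigl(1 - e^{-\xi\psi(\lambda(\gamma))}\bigr)^{-1}.
\]
The following result contains Theorem~\ref{thm:Simple}.

\begin{theorem}\label{thm:Main}
There are an open cone $\cU \subset \fa^*$ of positive forms, containing every positive form which satisfies \eqref{eqn:Cone}, and a real analytic function $\delta: \cU \to \R_{>0}$ with the following property. For every compact subset of $\cU$, there are $\eta, C > 0$ such that for all $\psi$ in this subset:
\begin{enumerate}
\item $(\xi - \delta(\psi))\zeta_\psi(\xi)$ extends to a holomorphic function without zeros on the half-plane $\Re(\xi) > \delta(\psi) - \eta$;
\item $\bigl|\#\cP_\psi(T) - \Li\bigl(e^{\delta(\psi)T}\bigr)\bigr| \leq Ce^{(\delta(\psi) - \eta)T}$ for all $T \geq 1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CS24}, the exponent is controlled on each stratum of a certain stratification of the cone of forms, and the authors ask whether the optimal exponent is continuous. Theorem~\ref{thm:Main} shows that it is locally bounded away from zero across the strata. We do not prove continuity and our $\eta$ is not explicit. Nor do we determine, for a given $\Gamma$, the exact set of forms for which the theorem holds.
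\end{remark}

The recent works \cite{DMS25,GLW26,ELO26} develop the flows, the spectral theory, and the counting problems attached to the Anosov directions. Outside these directions, the relevant background is the theory of random matrix products. Guivarc'h--Le Page \cite{GL16} proved a spectral gap for transfer operators weighted by nonnegative powers of the norm. Versions over subshifts, and for small negative powers, appear in \cite{PP22,Rus23}. Mohammadpour--Quas \cite{MQ25} found phase transitions for negative powers, and Theorem~\ref{thm:Counterexample} is in the same spirit. High frequency estimates for independent products in split groups were obtained by Li \cite{Li22} from sum-product theory, which we do not use.

\subsection{On the proof of Theorem~\ref{thm:Main}}
The proofs in \cite{DMS24,CS24} realize the numbers $\psi(\lambda(\gamma))$ as the periods of a hyperbolic flow. For our forms this cannot be done in general (see Remark~\ref{rem:NoFlow}), because long words can cancel in the representations attached to $\Pi - \Theta$. We use a flow only to code conjugacy classes by closed paths in a finite graph, and we estimate exponential sums over these paths directly.

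Condition \eqref{eqn:Cone} says that cancellation can only lower the weight of a path. At low frequencies we can therefore adapt the method of \cite{GL16}. At high frequencies, we cut a closed path into long \emph{blocks} separated by short \emph{slots}. For all but an exponentially small proportion of the choices of blocks, the product is dominated across most slots, however the slots are filled. We freeze the blocks and find cancellation in the sum over the fillings. Freezing most of a word in this way is inspired by Gou\"ezel's pivotal technique \cite{Gou22}, and the cancellation follows Dolgopyat's scheme \cite{Dol98} with cylinders as in \cite{Sto11}. The required non-integrability condition treats all simple roots at once, which is why no strata appear.

\subsection{Organization of the paper}
Section~\ref{sec:Prelim} contains background and the coding. Section~\ref{sec:Transfer} treats large deviations and transfer operators. In Section~\ref{sec:Partition}, we state the key estimate, prove its low frequency part, and deduce Theorem~\ref{thm:Main}. Section~\ref{sec:LNIC} establishes the non-integrability condition and Section~\ref{sec:Dolgopyat} proves the high frequency part. Theorem~\ref{thm:Counterexample} is proved in Section~\ref{sec:Counter}. The letters $c$ and $C$ denote positive constants which may change from line to line.

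\section{Anosov subgroups and their codings}\label{sec:Prelim}

\subsection{Lie theoretic preliminaries}
Fix a Cartan decomposition $G = K\exp(\fa^+)K$ with Cartan projection $\mu: G \to \fa^+$. For each $\alpha \in \Pi$, there is a rational irreducible proximal representation of $G$ on a Euclidean space $V_\alpha$ whose highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$. The group $K$ acts by isometries and $\exp(\fa)$ by symmetric operators \cite[Chapter 6]{BQ16}. Write $\|g\|_\alpha$ for the operator norm. Then $\log\|g\|_\alpha = \chi_\alpha(\mu(g))$, the spectral radius of $g$ on $V_\alpha$ is $e^{\chi_\alpha(\lambda(g))}$, and
\begin{equation}\label{eqn:Gap}
\Delta_\alpha(g) := e^{-\alpha(\mu(g))} = \|{\wedge^2}g\|_\alpha/\|g\|_\alpha^2.
\end{equation}
The $\chi_\alpha$ form a basis of $\fa^*$. For $z \in \fa^*_\C$ we write $z = \sum_\alpha z_\alpha\chi_\alpha$ and $|z| = \max_\alpha|z_\alpha|$. Condition \eqref{eqn:Cone} means that $\psi_\alpha \leq 0$ for $\alpha \notin \Theta$.

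We let $G$ act on $V_\alpha^*$ on the right by composition. The distance $d$ between two lines is the sine of their angle, and we often identify a line with a vector spanning it. For $x \in \prod_\alpha \bP(V_\alpha)$ and $y \in \prod_\alpha \bP(V_\alpha^*)$, define the $\fa$-valued cocycles $\sigma$ and $\sigma^*$ by
\[
\chi_\alpha(\sigma(g, x)) = \log\frac{\|gx_\alpha\|}{\|x_\alpha\|}, \qquad \chi_\alpha(\sigma^*(y, g)) = \log\frac{\|y_\alpha g\|}{\|y_\alpha\|}.
\]

Let $v_\alpha \in V_\alpha$ be a unit highest weight vector. For each $g$, choose a decomposition $g = k\exp(\mu(g))k'$ and put $p_\alpha(g) = kv_\alpha$ and $q_\alpha(g) = \langle v_\alpha, k'\,\cdot\,\rangle$. We call a tuple of the form $(\langle v_\alpha, k'\,\cdot\,\rangle)_{\alpha \in \Pi}$ with $k' \in K$ a \emph{coflag}. We omit the index $\alpha$ when it is fixed. On $V_\alpha$, we have
\begin{equation}\label{eqn:RankOne}
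\hat{g} := g/\|g\| = p(g) \otimes q(g) + E(g), \qquad \|E(g)\| = \Delta(g),
\end{equation}
where $E(g)$ has image orthogonal to $p(g)$ and vanishes on $(\ker q(g))^\perp$.

\begin{lemma}\label{lem:Linear}
Let $g, g', h \in G$, let $x \in V_\alpha$ be a unit vector, and let $r > 0$.
\begin{enumerate}
\item We have $|q(g)(x)| \leq \|\hat{g}x\| \leq |q(g)(x)| + \Delta(g)$ and $d(gx, p(g)) \leq \Delta(g)/\|\hat{g}x\|$.
\item We have $d(p(g), p(gh)) \leq \Delta(g)\|g\|\|h\|/\|gh\|$.
\item We have $\|ghg'\| \geq |q(g)(hp(g'))|\,\|g\|\|g'\|$.
\item If $|q(g)(\hat{h}p(g))| \geq r$ and $\Delta(g)/r^2$ is sufficiently small, then
\[
\chi_\alpha(\lambda(gh)) = \log\|g\| + \log|q(g)(hp(g))| + O(\Delta(g)/r^2).
\]
\end{enumerate}
The transposes of (1) and (2) hold for the action on $V_\alpha^*$.
\end{lemma}

\begin{proof}
The first three claims follow from \eqref{eqn:RankOne}; for (2), consider a unit vector at which $gh$ attains its norm. For (4), the operator $\hat{g}\hat{h}$ is within $\Delta(g)$ of $B = p(g) \otimes q(g)\hat{h}$. This has rank one, nonzero eigenvalue $\xi_0 = q(g)(\hat{h}p(g))$, and resolvent $\xi^{-1} + B/(\xi(\xi - \xi_0))$. Hence $\hat{g}\hat{h}$ has one eigenvalue within $O(\Delta(g)/r)$ of $\xi_0$, and its other eigenvalues have modulus less than $r/4$.
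\end{proof}

\subsection{Anosov subgroups}
A finitely generated subgroup $\Gamma < G$ with word length $|\cdot|$ is \emph{$\Theta$-Anosov} if $\alpha(\mu(\gamma)) \geq c|\gamma| - C$ for all $\gamma \in \Gamma$ and $\alpha \in \Theta$. Such a group is Gromov hyperbolic, and this definition is equivalent to the original one \cite{KLP18,BPS19}. From now on, $\Gamma$ is also torsion-free and Zariski dense. The asymptotic cone of $\mu(\Gamma)$ is $\cL$ \cite{Ben97}. Hence every positive form satisfies $\psi(\mu(\gamma)) \geq c|\gamma| - C$, and $\psi(\lambda(\gamma)) \geq c$ for $\gamma$ nontrivial.

\subsection{Symbolic dynamics}
Consider a finite directed graph whose edges are labeled by elements of $\Gamma$. A path $w$ has a length $|w|$, an origin $o(w)$, a terminal vertex $t(w)$, and a label $g(w)$, the product of the labels of its edges from left to right. A \emph{loop} is a closed path, and a \emph{cycle} is a loop up to rotation. A cycle \emph{contains} a path if its periodic extension does.

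\begin{proposition}\label{pro:Coding}
There are such a graph, a path $w_*$, and a finite set $F \subset \Gamma$ with the following properties.
\begin{enumerate}
\item Any two vertices are joined by paths of every sufficiently large length.
\item Every path satisfies $|g(w)| \geq c|w| - C$.
\item The labels of the loops at any vertex form a Zariski dense semigroup.
\item The map $w \mapsto [g(w)]$ is an injection from the set of primitive cycles containing $w_*$ into $\Gp$.
\item Every other class in $\Gp$ has a representative $\gamma$ for which there are $f_0, f_1, \dotsc \in F$ and an infinite path $u_1u_2\cdots$ not containing $w_*$ such that $g(u_i) = f_{i-1}^{-1}\gamma f_i$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two known results. First, $\Gamma$ acts freely, properly, and cocompactly on the space $\partial^{(2)}\Gamma \times \R$, commuting with the translation flow. The flow lines are uniform quasi-geodesics with the indicated endpoints, and the primitive closed orbits in the quotient $\mathcal{X}$ correspond to $\Gp$ \cite{BCLS15,Sam24}. Moreover, the flow on $\mathcal{X}$ is conjugate to a basic set of a smooth Axiom A flow \cite{DMS24,DMS25}.

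Second, such a basic set has Markov sections of arbitrarily small size \cite[\S\,2]{Bow73} (see also \cite[\S\S\,2--3]{BR75}). They give a continuous surjective semiconjugacy $\pi$ from a suspension flow over a transitive subshift of finite type onto $\mathcal{X}$. There are proper closed subsets $\partial^s, \partial^u \subset \mathcal{X}$, respectively forward and backward invariant, such that $\pi$ is one-to-one over the orbits which avoid both.

Take the graph of the subshift and choose a lift $\tilde{R}_j$ of each rectangle. If the size is small, the flow segments which start in $\tilde{R}_j$ and correspond to the transition $j \to k$ all end in $g\tilde{R}_k$ for a single $g \in \Gamma$. This is the label of the edge. If the graph has period $m > 1$, keep the vertices of one cyclic class and use the paths of length $m$ as edges. The suspension flow is unchanged and (1) holds. Property (2) holds because flow lines are quasi-geodesics.

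For every $\gamma \in \Gamma$, some flow line passes uniformly close to the identity and then to $\gamma$. Coding it, and completing the resulting path to a loop at a given vertex, shows that $\Gamma \subset FSF$. Here $S$ is the semigroup in (3) and $F$ is finite. Hence the Zariski closure of $S$ has the dimension of $G$, which proves (3).

Since $\pi^{-1}(\partial^s)$ and $\pi^{-1}(\partial^u)$ are proper closed sets, there is a path $w_*$ such that no orbit with a code containing $w_*$ is contained in $\partial^s$ or in $\partial^u$. A closed orbit which meets one of these sets is contained in it. Thus $\pi$ is one-to-one over every closed orbit with a code containing $w_*$, and (4) follows. Any other closed orbit has a code avoiding $w_*$. Lift the orbit to a flow line starting at a point $x$ of some $\tilde{R}_j$, and let $\gamma$ be the generator of its stabilizer which translates forward. Let $u_1 \cdots u_i$ be the part of the code traversed between $x$ and $\gamma^ix$. Then $f_i := \gamma^{-i}g(u_1 \cdots u_i)$ lies in a finite set independent of the orbit, which gives (5).
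\end{proof}

We fix this graph and write $w$ for $g(w)$ when no confusion can arise.

Let $\alpha \in \Theta$. By Proposition~\ref{pro:Coding}(2), we have $\Delta_\alpha(w) \leq Ce^{-c|w|}$ for all paths. By \cite[Lemma 2.5]{BPS19}, this implies that $|q_\alpha(u)(p_\alpha(v))| \geq c$ whenever $uv$ is a path and both $u$ and $v$ are sufficiently long. For a vertex $j$, let $X_{j, \alpha} \subset \bP(V_\alpha)$ be the set of limit points of $p_\alpha(v)$ as $|v| \to \infty$ with $o(v) = j$. Let $Y_{j, \alpha} \subset \bP(V_\alpha^*)$ be the set of limit points of $q_\alpha(u)$ as $|u| \to \infty$ with $t(u) = j$. For all paths $uv$ with $t(u) = j$ and all unit vectors $x \in X_{j, \alpha}$ and $y \in Y_{j, \alpha}$, Lemma~\ref{lem:Linear} gives
\begin{equation}\label{eqn:Dominated}
\|uv\| \geq c\|u\|\|v\|, \qquad \|ux\| \geq c\|u\|, \qquad \|yv\| \geq c\|v\|, \qquad |y(x)| \geq c.
\end{equation}

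For $\alpha \notin \Theta$, put $X_{j, \alpha} = \bP(V_\alpha)$ and $Y_{j, \alpha} = \bP(V_\alpha^*)$. Define the compact spaces
\[
X_j = \prod_{\alpha \in \Pi} X_{j, \alpha}, \qquad X = \bigsqcup_j X_j, \qquad Y_j = \prod_{\alpha \in \Pi} Y_{j, \alpha}, \qquad Y = \bigsqcup_j Y_j.
\]
A path $w$ maps $X_{t(w)}$ into $X_{o(w)}$, and maps $Y_{o(w)}$ into $Y_{t(w)}$.

\section{Transfer operators}\label{sec:Transfer}

Until the end of Section~\ref{sec:Dolgopyat}, we fix a positive form $\psi_0$ satisfying \eqref{eqn:Cone}.

\subsection{Thermodynamics}
By \eqref{eqn:Dominated} and submultiplicativity of the norms, the limit $\lim_n \frac1n\log\sum_{|w| = n} e^{-s\psi_0(\mu(w))}$ exists for $s \geq 0$. It is Lipschitz in $s$, positive at $s = 0$, and tends to $-\infty$. Let $\delta_0 > 0$ be a zero of this function, and put
\[
z_0 := \delta_0\psi_0, \qquad W(w) := e^{-z_0(\mu(w))} = \prod_{\alpha \in \Pi}\|w\|_\alpha^{-z_{0, \alpha}}.
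\]
The exponents $-z_{0, \alpha}$ are nonnegative for $\alpha \notin \Theta$. Together with \eqref{eqn:Dominated}, this gives
\begin{equation}\label{eqn:Weights}
W(uv) \leq CW(u)W(v), \qquad e^{-z_0(\sigma(u, x))} \leq CW(u), \qquad e^{-z_0(\lambda(w))} \leq CW(w)
\end{equation}
for all paths $uv$, points $x \in X_{t(u)}$, and loops $w$. For the last bound, apply \eqref{eqn:Dominated} to the powers of $w$.

Let $X_j^0 \subset X_j$ be a finite product set which consists of one point in each factor with $\alpha \in \Theta$, and of the lines of an orthonormal basis in each other factor. Then
\begin{equation}\label{eqn:Reverse}
W(w) \leq C\max_{x \in X^0_{t(w)}} e^{-z_0(\sigma(w, x))}.
\end{equation}

\begin{definition}[Transfer operators]
For $z \in \fa_\C^*$, $f \in C(X)$, and $x \in X_j$, put
\[
\cT_zf(x) := \sum_{|w| = 1,\ t(w) = j} e^{-z(\sigma(w, x))}f(wx).
\]
\end{definition}

The arguments of this section adapt those of \cite{GR85,GL16} to several norms and a Markov coding. For $y \in Y_j$ and $x \in X_j$, represented by unit vectors, put $\mathcal{K}(y, x) = \prod_\alpha|y_\alpha(x_\alpha)|^{-z_{0, \alpha}}$, with $0^0 = 1$. This kernel is bounded and H\"older, and it satisfies
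\begin{equation}\label{eqn:Kernel}
e^{-z_0(\sigma(w, x))}\mathcal{K}(y, wx) = e^{-z_0(\sigma^*(y, w))}\mathcal{K}(yw, x).
\end{equation}
Write $\nu \cdot g$ for the pushforward of a measure under $y \mapsto yg$. By the Schauder--Tychonoff theorem, there are $\Lambda_0 > 0$ and a probability measure $\nu = \sum_j\nu_j$ on $Y$ such that
\[
\Lambda_0\nu_j = \sum_{|w| = 1,\ t(w) = j}\bigl(e^{-z_0(\sigma^*(\cdot, w))}\nu_{o(w)}\bigr) \cdot w.
\]
Each $\nu_j$ is nonzero because the graph is strongly connected. Put $h(x) = \int\mathcal{K}(y, x)\,d\nu_j(y)$ for $x \in X_j$.

\begin{lemma}\label{lem:Eigenfunction}
We have $h > 0$, $\cT_{z_0}h = h$, and $\sum_{|w| = n}W(w) \asymp 1$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Kernel}, $\cT_{z_0}h = \Lambda_0h$. If $h(x) = 0$ with $x \in X_j$, then $h(wx) = 0$ for all loops $w$ at $j$. For $y$ in the support of $\nu_j$, the function $g \mapsto \prod_\alpha y_\alpha(gx_\alpha)$ then vanishes on a Zariski dense set. This is impossible, since $G$ is connected and each $V_\alpha$ is irreducible. So $h > 0$. Now \eqref{eqn:Weights} and \eqref{eqn:Reverse} give $\sum_{|w| = n}W(w) \asymp \Lambda_0^n$, and $\Lambda_0 = 1$ by the choice of $\delta_0$.
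\end{proof}

For $x \in X_j$ and $t(w) = j$, put $\bP_x(w) = e^{-z_0(\sigma(w, x))}h(wx)/h(x)$. These are the laws of a Markov chain $x_n = w_nx$, in which the path $w_n$ of length $n$ grows by adding edges on the left. Each possible edge is added with probability at least $c$, and
\begin{equation}\label{eqn:Compare}
\bP_x(w) \leq CW(w), \qquad W(w) \leq C\sum_{x \in X^0_{t(w)}}\bP_x(w).
\end{equation}

\subsection{Large deviations}
Fix $\alpha \in \Pi$ in the next two lemmas. For $x \in X_j$, let $\nu^x$ be the projection of $\mathcal{K}(\cdot, x)\nu_j/h(x)$ to $\bP(V_\alpha^*)$. It is a probability measure which is continuous in $x$ for the total variation norm. By \eqref{eqn:Kernel},
\begin{equation}\label{eqn:Stationary}
\nu^x = \sum_{|w| = 1}\bP_x(w)\,\nu^{wx} \cdot w.
\end{equation}

\begin{lemma}\label{lem:Proper}
The measures $\nu^x$ give no mass to proper projective subspaces.
\end{lemma}

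\begin{proof}
Let $\bar{\nu}$ be the projection of $\nu$. It dominates all the $\nu^x$ up to a constant, and it is comparable to the sum of those with $x \in \bigcup_jX_j^0$. Suppose that $\bar{\nu}$ charges a proper subspace, and consider only subspaces $H$ of the least dimension for which this happens. For each $\varepsilon > 0$, only finitely many of them have $\bar{\nu}(H) \geq \varepsilon$. Therefore $\nu^x(H)$ attains a positive maximum at some pair $(x, H)$, and only finitely many subspaces occur in maximizing pairs. By \eqref{eqn:Stationary}, $(wx, Hw^{-1})$ is also maximizing for every loop $w$ at the vertex of $x$. By Zariski density, $G$ permutes a finite set of proper subspaces. This contradicts connectedness and irreducibility.
\end{proof}

\begin{lemma}\label{lem:AlmostSure}
Let $x \in X$ and let $p \in V_\alpha$ be nonzero. Then $\bP_x$-almost surely, $\Delta(w_n) \to 0$ and $\inf_n\|w_np\|/\|w_n\| > 0$.
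\end{lemma}

\begin{proof}
By \eqref{eqn:Stationary}, $M_n = \nu^{x_n} \cdot w_n$ is a martingale of probability measures. It converges almost surely to some $M_\infty$ with $\bE M_\infty = \nu^x$. For every continuous $f$ and every $k$, we have $\sum_n\bE|M_{n+k}(f) - M_n(f)|^2 < \infty$. Every possible continuation of length $k$ has conditional probability at least $c^k$. So almost surely, for every path $u$, we have $\nu^{ux_n} \cdot uw_n \to M_\infty$ along the $n$ for which $uw_n$ is a path.

Fix such a sample. Take any subsequence along which $\hat{w}_n \to B$ and $x_n \to x_\infty \in X_j$. By Lemma~\ref{lem:Proper}, $M_\infty = \nu^{ux_\infty} \cdot uB$ for all paths $u$ ending at $j$, including the empty one. Some loop $u_0$ at $j$ is proximal on $V_\alpha$ \cite[Theorem 6.36]{BQ16}, so its normalized even powers converge to an operator $B'$ of rank one. Choose a loop $u_1$ at $j$ with $B'u_1B \neq 0$. Taking $u = u_0^{2l}u_1$ and $l \to \infty$ shows that $M_\infty$ is the Dirac mass at some $y_\infty$. Since $M_\infty = \nu^{x_\infty} \cdot B$, Lemma~\ref{lem:Proper} forces $B$ to have rank one and kernel $\ker y_\infty$.

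Hence $\Delta(w_n) \to 0$ and $\|\hat{w}_np\| \to |y_\infty(p)|$. The law of $y_\infty$ is $\nu^x$, so this limit is almost surely positive.
\end{proof}

\begin{proposition}\label{pro:LD}
There is $c_0 > 0$ such that for every sufficiently small $\theta > 0$, the following hold with constants depending on $\theta$. For all $\alpha \in \Pi$, $n \in \N$, and unit vectors $p, p' \in V_\alpha$ and $q \in V_\alpha^*$, we have
\begin{gather}
\sum_{|w| = n}W(w)\bigl(e^{2c_0n}\Delta(w)\bigr)^\theta \leq Ce^{-cn}, \label{eqn:LD1}\\
\sum_{|w| = n}W(w)\,d(wp, wp')^\theta \leq Ce^{-cn}d(p, p')^\theta, \label{eqn:LD2}\\
\sum_{|w| = n}W(w)\bigl(\|\hat{w}p\|^{-\theta} + \|q\hat{w}\|^{-\theta}\bigr) \leq C. \label{eqn:LD3}
\end{gather}
\end{proposition}

\begin{proof}
By H\"older's inequality, it suffices to prove each bound for one value of $\theta$. Let $\Xi$ be the compact space of pairs formed by a line $\R p$ and a plane $\R p + \R p'$ containing it. Consider the cocycle on $G \times \Xi$ given by
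\[
S(g, (p, p')) = 2\log\frac{\|gp\|}{\|p\|} - \log\frac{\|gp \wedge gp'\|}{\|p \wedge p'\|} \geq -\log\Delta(g) + 2\log\frac{\|\hat{g}p\|}{\|p\|}.
\]
By Lemma~\ref{lem:AlmostSure}, $S(w_n, \cdot) \to +\infty$ almost surely for every starting point of the chain on $X \times \Xi$. An integrable function whose Birkhoff sums tend to $+\infty$ almost surely has positive integral \cite[Lemma II.2.3]{BL85}. So $S(w_1, \cdot)$ has positive mean for every stationary probability measure on $X \times \Xi$.

It follows that for some $n_0$, the expectation of $S(w_{n_0}, \cdot)$ is positive at every starting point. Otherwise, Ces\`aro averages would accumulate on a stationary measure with nonpositive mean. By compactness, the expectation of $e^{-\theta S(w_{n_0}, \cdot)}$ is uniformly less than $1$ for small $\theta$. The Markov property and \eqref{eqn:Compare} now give
\[
\sum_{|w| = n}W(w)e^{-\theta S(w, (p, p'))} \leq Ce^{-cn} \qquad \text{uniformly on } \Xi.
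\]
If $(e_i)$ is an orthonormal basis, then $\Delta(g) \leq C\sum_{i < j}e^{-S(g, (e_i, e_j))}$ by \eqref{eqn:Gap}. Also, $d(gp, gp')/d(p, p')$ is the geometric mean of $e^{-S(g, (p, p'))}$ and $e^{-S(g, (p', p))}$. This proves \eqref{eqn:LD1} for small $c_0$, and \eqref{eqn:LD2}.

By \eqref{eqn:LD2}, outside an event of $\bP_x$-probability at most $Ce^{-cl}$, we have $d(w_kp, w_kp') \leq e^{-ck}$ for all $k \geq l$. One step of the chain changes $\log(\|w_kp\|/\|w_kp'\|)$ by at most $Cd(w_kp, w_kp')$. So outside that event, this logarithm is $O(l + 1)$ for all $k$. Letting $p'$ run through an orthonormal basis, we see that $-\log\|\hat{w}_np\|$ has an exponential tail, uniformly in $n$, $x$, and $p$. With \eqref{eqn:Compare}, this bounds the first term of \eqref{eqn:LD3}. The whole argument is symmetric under reversing the edges and exchanging $X$ and $Y$, which bounds the second term.
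\end{proof}

\subsection{Spectral gap}
Fix $\theta \in (0, 1)$ as in Proposition~\ref{pro:LD} and smaller than every nonzero $|z_{0, \alpha}|$. Let $\|\cdot\|_\theta$ be the norm of the H\"older space $C^\theta(X)$.

\begin{proposition}\label{pro:Gap}
For $z$ in a complex neighborhood of $z_0$, the operator $\cT_z$ on $C^\theta(X)$ has a simple eigenvalue $\Lambda(z)$ with eigenfunction $h_z$ and spectral projection $\mathsf{P}_z$. These are holomorphic in $z$, and $\Lambda(z_0) = 1$, $\Lambda(\bar{z}) = \overline{\Lambda(z)}$, $h_{z_0} = h$, and
\[
\|\cT_z^n - \Lambda(z)^n\mathsf{P}_z\|_\theta \leq Ce^{-cn}.
\]
\end{proposition}

\begin{proof}
We have $e^{-z_0(\sigma(w, x))} = W(w)\prod_\alpha\|\hat{w}x_\alpha\|^{-z_{0, \alpha}}$. The product is bounded in $C^\theta(X_{t(w)})$ uniformly in $w$, by \eqref{eqn:Dominated} and the choice of $\theta$. Likewise $h \in C^\theta(X)$. With \eqref{eqn:LD2}, we obtain
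\[
\|\cT_{z_0}^nf\|_\theta \leq Ce^{-cn}\|f\|_\theta + C\|f\|_\infty.
\]
So $\cT_{z_0}$ has bounded powers, and its essential spectral radius is less than $1$ \cite{Hen93}.

Suppose that $\cT_{z_0}(hf) = \xi hf$ with $|\xi| = 1$ and $f \neq 0$. Let $|f|$ attain its maximum at $x \in X_j$. Then $f(wx) = \xi^{|w|}f(x)$ for all paths $w$ ending at $j$. For $x' \in X_j$, \eqref{eqn:LD2} gives
\[
\xi^nf(x') = \sum_{|w| = n}\bP_{x'}(w)f(wx') = \xi^nf(x) + o(1).
\]
So $f$ is constant on $X_j$. There are loops at $j$ of all large lengths, and hence $\xi = 1$. Every $X_k$ contains a point $wx$, and the same argument shows that $f = f(x)$ on $X_k$. Thus $1$ is a simple eigenvalue and the only one on the unit circle. The proposition follows from analytic perturbation theory.
\end{proof}

\section{Partition functions and the proof of Theorem~\ref{thm:Main}}\label{sec:Partition}

For $z \in \fa_\C^*$, let
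\[
Z_n(z) := \sum_{w \text{ loop},\ |w| = n}e^{-z(\lambda(w))}.
\]
The vectors $\lambda(w)$, $\mu(w)$, and $\sigma(w, x)$ are $O(|w|)$. So there is $C_*$ such that replacing $z_0$ by $z$ multiplies the moduli of our weights by at most $e^{C_*r|w|}$ when $|\Re(z) - z_0| \leq r$. In particular,
\begin{equation}\label{eqn:Trivial}
|Z_n(z)| \leq Z_n(\Re(z)) \leq Ce^{C_*rn}.
\end{equation}
The following is the key estimate.

\begin{theorem}\label{thm:Key}
The following hold for all $n \in \N$.
\begin{enumerate}
\item There are $r, c, C > 0$ such that $|Z_n(z) - \Lambda(z)^n| \leq Ce^{-cn}$ for $|z - z_0| \leq r$.
\item For every $b_0 > 0$, there are $r, c, C > 0$ such that $|Z_n(a + ib)| \leq Ce^{-cn}$ for all $a, b \in \fa^*$ with $|a - z_0| \leq r$ and $b_0 \leq |b| \leq e^{cn}$.
\end{enumerate}
\end{theorem}

Part (2) is proved in Section~\ref{sec:Dolgopyat}.

\subsection{Proof of Theorem~\ref{thm:Key}(1)}
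We compare periodic sums with transfer operators in the manner of Ruelle \cite{Rue90}. Let $n$ be large, $k = \lfloor\varepsilon n\rfloor$, and $\varsigma = e^{-c_0k/10}$, where $\varepsilon \in (0, 1/2)$ is chosen below. Fix points $x^j \in X_j$. Write a loop of length $n$ as $uv$ with $|u| = k$, and put $x_u = ux^{t(u)} \in X_{t(v)}$. Call the loop \emph{typical} if for every $\alpha$,
\[
\Delta(u), \Delta(v) \leq \varsigma^{10} \qquad \text{and} \qquad \|\hat{u}x_\alpha^{t(u)}\|, \|\hat{v}p(u)\|, \|q(u)\hat{v}\| \geq \varsigma.
\]
By Proposition~\ref{pro:LD}, the sum of $W(u)W(v)$ over the other loops is $O(e^{-ck})$.

For a typical loop, \eqref{eqn:RankOne} and Lemma~\ref{lem:Linear}(1) give $|q(u)(\hat{v}p(u))| \geq \varsigma^2/2$ and $d((x_u)_\alpha, p(u)) \leq \varsigma^9$. By Lemma~\ref{lem:Linear}(4), it follows that $\lambda(uv) = \sigma(uv, x_u) + O(\varsigma^6)$. Let $\phi_u$ equal $e^{-z(\sigma(u, \cdot))}$ on $X_{t(u)}$ and zero elsewhere. Using \eqref{eqn:Weights} for the loops which are not typical, we get
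\[
Z_n(z) = \sum_{|u| = k}(\cT_z^{n-k}\phi_u)(x_u) + O(e^{C_*rn - ck}).
\]

We have $\sum_u\|\phi_u\|_\theta \leq Ce^{Ck}$. Fix $x_* \in X$. Since $\mathsf{P}_z$ takes values in $\C h_z$ and $h_z$ is close to $h$, Proposition~\ref{pro:Gap} shows that the last sum equals
\[
\frac{1}{h_z(x_*)}\,\cT_z^{n-k}\Bigl(\sum_{|u| = k}h_z(x_u)\phi_u\Bigr)(x_*) + O(e^{Ck - c(n - k)}).
\]
Choose $\varepsilon$ so that this error is exponentially small. By \eqref{eqn:LD2}, the function $\sum_uh_z(x_u)\phi_u$ is uniformly within $O(e^{C_*rk - ck})$ of $\cT_z^kh_z = \Lambda(z)^kh_z$. The norm of $\cT_z^{n-k}$ on $C(X)$ is $O(e^{C_*r(n - k)})$. Hence $Z_n(z) = \Lambda(z)^n + O(e^{C_*rn - cn})$, with $c$ independent of $r$. It remains to take $r$ small. \qed

\subsection{The boundary of the coding}
Call a primitive cycle \emph{exceptional} if it does not contain $w_*$. Call a class in $\Gp$ exceptional if it is as in Proposition~\ref{pro:Coding}(5).

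\begin{lemma}\label{lem:Exceptional}
For small $r$, the sum of $e^{-a(\lambda(\cdot))}$ over all exceptional cycles and classes is bounded uniformly over $a \in \fa^*$ with $|a - z_0| \leq r$.
\end{lemma}

\begin{proof}
Whatever its past, the Markov chain writes $w_*$ within a bounded number of steps with probability at least $c$. By \eqref{eqn:Compare}, the paths of length $n$ not containing $w_*$ have total weight $O(e^{-cn})$. This handles the cycles.

Let $\gamma$ and $u_i$ be as in Proposition~\ref{pro:Coding}(5). For every $\alpha$, we have $\chi_\alpha(\lambda(\gamma)) \leq \log\|u_1\|_\alpha + C$. For $\alpha \in \Theta$, apply \eqref{eqn:Dominated} to $u_1 \cdots u_i$, whose label is $f_0^{-1}\gamma^if_i$, and let $i \to \infty$. This gives $\chi_\alpha(\lambda(\gamma)) \geq \log\|u_1\|_\alpha - C$. Hence $e^{-a(\lambda(\gamma))} \leq Ce^{Cr|u_1|}W(u_1)$. Each path $u_1$ arises from at most $(\#F)^2$ classes, and the lemma follows.
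\end{proof}

\subsection{Proof that Theorem~\ref{thm:Key} implies Theorem~\ref{thm:Main}}
It suffices to prove both assertions uniformly for $\psi$ in a neighborhood $\cU_0$ of $\psi_0$. We then let $\cU$ be the cone generated by these neighborhoods.

For loops, we have $\psi_0(\lambda(w)) \geq c|w|$. So $Z_n((\delta_0 + s)\psi_0) \leq e^{-csn}Z_n(z_0)$ for $s > 0$, and Theorem~\ref{thm:Key}(1) shows that $s \mapsto \Lambda(s\psi_0)$ has negative derivative at $\delta_0$. The implicit function theorem gives $t_0 > 0$, a neighborhood $\cU_0$ consisting of positive forms, and a real analytic function $\delta = \delta(\psi)$ with $|\delta - \delta_0| < t_0$, such that
\[
|1 - \Lambda(\xi\psi)| \asymp |\xi - \delta| \qquad \text{for } |\xi - \delta_0| < 4t_0 \text{ and } \psi \in \cU_0.
\]
We may assume that Theorem~\ref{thm:Key}(1) applies to all these $\xi\psi$.

Apply Theorem~\ref{thm:Key}(2) with $b_0 = t_0|\psi_0|/2$. Decrease its $r$ so that $C_*r \leq c/2$ and Lemma~\ref{lem:Exceptional} applies. Choose a small $\eta > 0$ and shrink $\cU_0$ so that $|\Re(\xi)\psi - z_0| \leq r$ on the strip $|\Re(\xi) - \delta| \leq 2\eta$. The series
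\[
D(\xi) = \sum_{n \geq 1}\frac{Z_n(\xi\psi)}{n}
\]
converges absolutely for $\Re(\xi) > \delta$, since $0 < \Lambda(s\psi) < 1$ for $s$ slightly larger than $\delta$. By Proposition~\ref{pro:Coding} and Lemma~\ref{lem:Exceptional}, $\log\zeta_\psi - D$ is holomorphic and bounded for $\Re(\xi) > \delta - 2\eta$.

On the part of the strip where $|\Im(\xi)| < 2t_0$, the function $D(\xi) + \log(1 - \Lambda(\xi\psi))$ extends holomorphically and is bounded. On the part where $|\Im(\xi)| > t_0$, we use Theorem~\ref{thm:Key}(2) when $e^{cn} \geq |\Im(\xi)\psi|$ and \eqref{eqn:Trivial} otherwise. There the series converges locally uniformly and is $O(|\Im(\xi)|^{1/2})$. This proves assertion (1). By Cauchy's estimates, we also have
\[
\frac{\zeta_\psi'(\xi)}{\zeta_\psi(\xi)} + \frac{1}{\xi - \delta} = O\bigl((1 + |\Im(\xi)|)^{1/2}\bigr) \qquad \text{for } \Re(\xi) \geq \delta - \eta.
\]

We finish as in \cite[\S\,3]{PS98}. Let $\Psi(x)$ be the sum of $\delta\psi(\lambda(\gamma))$ over the pairs $([\gamma], k) \in \Gp \times \N$ with $e^{k\delta\psi(\lambda(\gamma))} \leq x$. Moving the contour to $\Re(s) = 1 - \eta/\delta$ gives
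\[
\int_1^x\Psi(t)\,dt = \frac{-1}{2\pi i}\int_{\Re(s) = 2}\frac{\delta\zeta_\psi'(\delta s)}{\zeta_\psi(\delta s)}\frac{x^{s+1}}{s(s + 1)}\,ds = \frac{x^2}{2} + O(x^{2 - \eta/\delta}).
\]
Since $\Psi$ is nondecreasing, $\Psi(x) = x + O(x^{1 - \eta/(2\delta)})$. Integrating $1/\log x$ against $d\Psi$, we get
\[
\sum_{k \geq 1}\frac1k\#\cP_\psi(T/k) = \Li(e^{\delta T}) + O(e^{(\delta - \eta/2)T}).
\]
The terms with $k \geq 2$ contribute $O(Te^{\delta T/2})$. All constants are uniform on $\cU_0$, so assertion (2) follows. \qed

\section{Local non-integrability condition}\label{sec:LNIC}

The aim of this section is Proposition~\ref{pro:LNIC}. It says that the contributions of the different simple roots to a mixed second difference cannot cancel each other. Write $\Omega_L(j, j')$ for the set of paths of length $L$ from $j$ to $j'$.

\begin{lemma}\label{lem:Span}
Let $\rho$ be a finite dimensional rational representation of $G$. There is $L \in \N$ such that $\rho(\Omega_L(j, j'))$ and $\rho(G)$ have the same linear span for all $j$ and $j'$.
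\end{lemma}

\begin{proof}
Fix a vertex, and let $\mathcal{E}_n$ be the span of the images of the loops of length $n$ at this vertex. Choose $n$ so that $\dim\mathcal{E}_n$ is maximal. For every loop $u$, maximality gives $\rho(u)\mathcal{E}_n = \mathcal{E}_{n + |u|} = \mathcal{E}_n\rho(u)$. By Zariski density, $\mathcal{E}_n$ is invariant under conjugation by $G$. So the algebraic subgroup $\{g: \rho(g)\mathcal{E}_n = \mathcal{E}_n\}$ is normal. It contains the commutator of any two loops, since $|uu'| = |u'u|$. As $G$ is semisimple, this subgroup is $G$, and $\mathcal{E}_n$ is the span of $\rho(G)$. Now add connecting paths of a fixed length at both ends.
\end{proof}

\begin{lemma}\label{lem:Independent}
Let $y$ be a coflag and let $p_\alpha, p_\alpha' \in V_\alpha$ with $p_\alpha \neq 0$. Put $f_\alpha(g) = y_\alpha(gp_\alpha')/y_\alpha(gp_\alpha)$. If $\sum_\alpha f_\alpha$ is constant where it is defined, then $p_\alpha' \in \R p_\alpha$ for every $\alpha$.
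\end{lemma}

\begin{proof}
Translating on the left, we may assume that $y_\alpha = \langle v_\alpha, \cdot\rangle$. Let $\mathfrak{q}_\alpha \subset \fg$ be the stabilizer of the line $\R y_\alpha$. It is a maximal parabolic subalgebra. It contains the root space $\fg_\beta$ for each simple root $\beta \neq \alpha$, and together with $\fg_\alpha$ it generates $\fg$.

Let $\fg$ act on functions by infinitesimal left translations. Then $\mathfrak{q}_\alpha$ annihilates $f_\alpha$. The space $\fg_\alpha$ annihilates $f_\beta$ for all $\beta \neq \alpha$, and hence also annihilates $f_\alpha$. So $f_\alpha$ is locally constant. Thus for some $t \in \R$, the function $g \mapsto y_\alpha(g(p_\alpha' - tp_\alpha))$ vanishes on an open set, and therefore on $G$. Irreducibility gives $p_\alpha' = tp_\alpha$.
\end{proof}

\begin{proposition}[LNIC]\label{pro:LNIC}
There are $L \in \N$ and $c > 0$ with the following property. Let $y$ be a coflag. For each $\alpha$, let $x_\alpha, p_\alpha \in V_\alpha$ and $q_\alpha \in V_\alpha^*$ be unit vectors, and let $B_\alpha \in \End(V_\alpha)$ have image orthogonal to $p_\alpha$ and vanish on $(\ker q_\alpha)^\perp$. Assume that $\max_\alpha\|B_\alpha\| = 1$, and put
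\[
\Phi(g, h) = \sum_{\alpha \in \Pi}\frac{y_\alpha(gB_\alpha hx_\alpha)}{y_\alpha(gp_\alpha)\,q_\alpha(hx_\alpha)}.
\]
Let $\Omega$ and $\Omega'$ be any two sets of the form $\Omega_L(j, j')$. Then there are $u, u' \in \Omega$ and $v, v' \in \Omega'$ at which the denominators are nonzero and
\[
|\Phi(u, v) - \Phi(u', v) - \Phi(u, v') + \Phi(u', v')| \geq c.
\]
\end{proposition}

\begin{proof}
Let $\square\Phi$ be this alternating sum, viewed as a rational function on $G^4$. Suppose that it vanishes identically. Apply Lemma~\ref{lem:Independent} to $\Phi(\cdot, h) - \Phi(\cdot, h')$. Since the image of $B_\alpha$ is orthogonal to $p_\alpha$, the vector $B_\alpha hx_\alpha/q_\alpha(hx_\alpha)$ does not depend on $h$. Call it $p_\alpha''$. By irreducibility, $B_\alpha = p_\alpha'' \otimes q_\alpha$. As $B_\alpha$ vanishes on $(\ker q_\alpha)^\perp$, we get $B_\alpha = 0$ for all $\alpha$, a contradiction.

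Put $D(g, g', h, h') = \prod_\alpha y_\alpha(gp_\alpha)y_\alpha(g'p_\alpha)q_\alpha(hx_\alpha)q_\alpha(h'x_\alpha)$. Then $D\square\Phi$ is regular. The function $D^2\square\Phi$ is nonzero, and in each variable it is a linear combination of matrix coefficients of $\bigotimes_\alpha V_\alpha^{\otimes 2}$. Take $L$ from Lemma~\ref{lem:Span} for this representation. Then $D^2\square\Phi$ does not vanish identically on $\Omega^2 \times \Omega'^2$. It depends continuously on the data, which range over a compact set. So its maximum modulus on $\Omega^2 \times \Omega'^2$ is bounded below. At a maximizing quadruple, $D$ is nonzero and bounded above, which proves the proposition.
\end{proof}

\section{Dolgopyat's method and the proof of Theorem~\ref{thm:Key}(2)}\label{sec:Dolgopyat}

\subsection{Preliminary constants and frames}
Fix $b_0$, and take $L$ from Proposition~\ref{pro:LNIC}. Since $\mu$ is Lipschitz, we can fix $\kappa \in \N$ such that
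\begin{equation}\label{eqn:Kappa}
|\alpha(\mu(gw)) - \alpha(\mu(g))| \leq \kappa c_0|w|/400
\end{equation}
for all $g \in G$, $\alpha \in \Pi$, and paths $w$. Let $N \geq L$ be a large integer and put
\[
\tau := e^{-c_0N/100}.
\]
Until the last paragraph of this section, $c$ and $C$ are independent of $N$. We take $N$ so large that such constants are absorbed by a factor $\tau^{\pm1}$, and that $\tau^{10} < b_0$. We may assume that $n$ is large in terms of $N$.

Put $m = \lfloor n/(N + L)\rfloor$. Write each loop of length $n$ as $w_1u_1w_2u_2 \cdots w_mu_m$, where $|u_i| = L$ for all $i$, $|w_i| = N$ for $i < m$, and hence $N \leq |w_m| \leq 3N$. We call the $w_i$ \emph{blocks}, the tuple $(w_1, \dots, w_m)$ the \emph{frame}, the position of $u_i$ the $i$th \emph{slot}, and $u_i$ its \emph{filling}. Indices are taken modulo $m$. The frame is an arbitrary tuple of paths of the given lengths. Given the frame, each $u_i$ ranges freely over $\Omega_L(t(w_i), o(w_{i+1}))$.

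An \emph{interval} $J$ is a sequence of $|J|$ consecutive blocks, where $1 \leq |J| < m$. Let $g_J$ be the product of these blocks and the fillings between them.

\begin{definition}
Given a frame, an interval $J$ is \emph{bad} if for some fillings and some $\alpha$, one of the following inequalities fails:
\begin{equation}\label{eqn:NotBad}
\Delta_\alpha(g_J) \leq \tau^{100|J|}, \qquad \|g_J\|_\alpha \geq \tau^{|J|}\prod_{i \in J}\|w_i\|_\alpha.
\end{equation}
A slot is \emph{good} if neither adjacent block belongs to a bad interval. The frame is \emph{good} if all but at most $m/(28\kappa)$ slots are good.
\end{definition}

These notions do not depend on the fillings.

\begin{lemma}\label{lem:Frames}
The sum of $e^{-z_0(\lambda(w))}$ over the loops of length $n$ whose frame is not good is at most $e^{-m}$.
\end{lemma}

\begin{proof}
Give a tuple of blocks the mass $\prod_iW(w_i)$. Fix $J$ and $\alpha$, and put arbitrary paths of length $L$ in the slots of $J$, whether or not they connect the blocks. Bound $\|g_J\|$ below by $\|g_Jp\|$ for a unit vector $p$, and apply \eqref{eqn:LD3} to one block at a time. This shows that the integral of $(\prod_{i \in J}\|w_i\|/\|g_J\|)^\theta$ over the blocks of $J$ is at most $C^{|J|}$. By \eqref{eqn:LD1}, the integral of $\prod_{i \in J}(\tau^{-200}\Delta(w_i))^\theta$ is at most $(Ce^{-cN})^{|J|}$.

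So outside a set of mass $(Ce^{-cN})^{|J|}$, the second inequality of \eqref{eqn:NotBad} holds and $\prod_{i \in J}\Delta(w_i) \leq \tau^{200|J|}$. By \eqref{eqn:Gap}, these two facts imply the first inequality. There are at most $C^{|J|}$ choices for $\alpha$ and the paths in the slots. Hence the event that $J$ is bad, which depends only on the blocks of $J$, has mass at most $(Ce^{-cN})^{|J|}$.

If the frame is not good, then bad intervals cover at least $m/(56\kappa)$ blocks. By Vitali's covering lemma, some disjoint bad intervals cover at least $m/(168\kappa)$ blocks. There are at most $3^m$ families of disjoint intervals. So the frames which are not good have mass at most $C^me^{-cNm/(168\kappa)}$. By \eqref{eqn:Weights}, the loops with a given frame contribute at most $C^m\prod_iW(w_i)$ to the sum. The lemma follows for large $N$.
\end{proof}

\begin{lemma}\label{lem:GoodSlot}
Suppose that the $i$th slot is good. For all fillings and all $\alpha$, the following hold.
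\begin{enumerate}
\item If $J$ begins with $w_{i+1}$, then $d(p(g_J), p(w_{i+1})) \leq \tau^{90}$. If $J$ ends with $w_i$, then $d(q(g_J), q(w_i)) \leq \tau^{90}$. In both cases, $\Delta(g_J) \leq \tau^{100|J|}$.
\item If $y$ and $x$ are unit vectors with $d(y, q(w_i)) \leq \tau^{80}$ and $d(x, p(w_{i+1})) \leq \tau^{80}$, then $|y(u_ix)| \geq \tau^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_l$ be the interval of $l$ blocks beginning with $w_{i+1}$. It is not bad. By Lemma~\ref{lem:Linear}(2) and \eqref{eqn:NotBad}, we have $d(p(g_{J_l}), p(g_{J_{l+1}})) \leq \tau^{100l - 2(l + 1)}$. Summing over $l \geq 1$ proves the first case of (1), and the second case is symmetric. Next, $\|\hat{w}_iu_i\hat{w}_{i+1}\| \geq \tau^2$ by \eqref{eqn:NotBad}. So \eqref{eqn:RankOne} gives $|q(w_i)(u_ip(w_{i+1}))| \geq \tau^2 - C\tau^{100}$, and (2) follows.
\end{proof}

\subsection{The phase on a good frame}
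Fix a good frame. Let $i_0 < \dots < i_{k+1}$ be the good slots in $[1, m/2]$, so that $m/3 \leq k \leq m/2$. Fix the fillings of all slots other than $i_1, \dots, i_k$. Write $\omega_j$ for the filling of the slot $i_j$ and $\omega = (\omega_1, \dots, \omega_k)$. Let $\gamma_\omega$ be the label of the resulting loop. Put $\ell_j = i_{j+1} - i_j$. As the frame is good,
\begin{equation}\label{eqn:Long}
\sum_{j:\ \ell_j \geq 2}\ell_j \leq \frac{m}{14\kappa}.
\end{equation}

For $0 \leq i < j \leq k + 1$, let $M_{ij}$ be the product $g_J$ over the interval between the $i$th and $j$th of these good slots. It depends only on $\omega_{i+1}, \dots, \omega_{j-1}$, and $\Delta(M_{ij}) \leq \tau^{100(j - i)}$. Let $R$ be the product over the interval complementary to that of $M_{0, k+1}$. It does not depend on $\omega$, and $\Delta(R) \leq \tau^{50m}$. The element $\gamma_\omega$ is conjugate to $Ru_{i_0}M_{0, k+1}u_{i_{k+1}}$. Define $\tl(\omega) \in \fa$ by
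\[
\chi_\alpha(\tl(\omega)) = \log\|R\| + \log\bigl|q(R)\bigl(u_{i_0}M_{0, k+1}u_{i_{k+1}}p(R)\bigr)\bigr|.
\]
By Lemma~\ref{lem:GoodSlot} and \eqref{eqn:RankOne}, we may apply Lemma~\ref{lem:Linear}(4) with $r = \tau^7$. This gives
\begin{equation}\label{eqn:Approx}
\lambda(\gamma_\omega) = \tl(\omega) + O(\tau^{40m}).
\end{equation}

Let $z = a + ib$ with $|a - z_0| \leq 1$ and $b_0 \leq |b| \leq \tau^{-k}$. For $1 \leq i < j \leq k$, define
\[
s(i, j) := \max_{\alpha \in \Pi}|b_\alpha|\Delta_\alpha(M_{ij}), \qquad s(i, i) := |b|.
\]
We call $(\omega_1, \dots, \omega_i)$ the \emph{head}, $(\omega_{i+1}, \dots, \omega_{j-1})$ the \emph{middle}, and $(\omega_j, \dots, \omega_k)$ the \emph{tail}. Given a middle, two heads, and two tails, let $\square\tl$ be the alternating sum of the four values of $\tl$, as in Proposition~\ref{pro:LNIC}.

\begin{lemma}\label{lem:Phase}
For $1 \leq i < j \leq k$, the following hold.
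\begin{enumerate}
\item We have $|b(\square\tl)| \leq \tau^{-9}s(i, j)$ and $|a(\square\tl)| \leq \tau^{90(j - i)}$.
\item For each middle, there are values $u, u'$ of $\omega_i$ and $v, v'$ of $\omega_j$ such that $|b(\square\tl)| \geq \tau s(i, j)$ whenever the two heads end with $u, u'$ and the two tails begin with $v, v'$.
\item We have $s(i, j) \leq \tau^{90(i' - i)}s(i', j)$ for $i < i' \leq j$, and $s(i, j) \geq \tau^{\kappa\ell_{j-1}}s(i, j - 1)$.
\end{enumerate}
Moreover, changing one coordinate of $\omega$ changes $a(\tl)$ by at most $C|\log\tau|$.
\end{lemma}

\begin{proof}
Fix $\alpha$, and let $y$ and $x$ be the unit vectors in the directions of $q(R)u_{i_0}M_{0i}$ and $M_{j, k+1}u_{i_{k+1}}p(R)$. By Lemmas~\ref{lem:Linear}(1) and~\ref{lem:GoodSlot}, $y$ is within $\tau^{80}$ of $y_\alpha^0 := q_\alpha(w)$, where $w$ is the block before $\omega_i$. Likewise, $x$ is within $\tau^{80}$ of $x_\alpha^0 := p_\alpha(w')$, where $w'$ is the block after $\omega_j$.

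Write $M = M_{ij}$. Up to terms which depend only on the head, only on the middle, or only on the tail, $\chi_\alpha(\tl)$ equals
\[
\log|y(\omega_i\hat{M}\omega_jx)| = \log|y(\omega_ip(M))| + \log|q(M)(\omega_jx)| + \log|1 + e_\alpha|,
\]
where
\[
e_\alpha = \frac{y(\omega_iE(M)\omega_jx)}{y(\omega_ip(M))\,q(M)(\omega_jx)}.
\]
Only $\log|1 + e_\alpha|$ contributes to $\square\tl$. By Lemma~\ref{lem:GoodSlot}, both factors of the denominator have modulus at least $\tau^3$. So $|e_\alpha| \leq C\tau^{-6}\Delta_\alpha(M)$, which proves (1).

Replacing $\log|1 + e_\alpha|$ by $e_\alpha$, and then $(y, x)$ by $(y_\alpha^0, x_\alpha^0)$, causes an error of at most $\tau^{60}\Delta_\alpha(M)$. Therefore
\[
b(\square\tl) = s(i, j)\bigl(\square\Phi + O(\tau^{60})\bigr).
\]
Here $\Phi$ is the function of Proposition~\ref{pro:LNIC} for the coflag $y^0$, the vectors $x_\alpha^0$, $p_\alpha(M)$, $q_\alpha(M)$, and the operators $B_\alpha = b_\alpha E_\alpha(M)/s(i, j)$. That proposition gives (2).

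For $i < i' < j$, Lemmas~\ref{lem:Linear}(3) and~\ref{lem:GoodSlot} give $\|M_{ij}\| \geq \tau^3\|M_{ii'}\|\|M_{i'j}\|$. By \eqref{eqn:Gap}, $\Delta(M_{ij}) \leq \tau^{-7}\Delta(M_{ii'})\Delta(M_{i'j})$. This proves the first inequality of (3), whose case $i' = j$ is immediate. The second follows from \eqref{eqn:Kappa}, because passing from $j - 1$ to $j$ appends a path of length at most $4N\ell_{j-1}$.

Finally, as a function of $\omega_i$ alone, $\chi_\alpha(\tl)$ is a constant plus $\log|y(\omega_ix')|$. Here $x'$ is the unit vector in the direction of $M_{i, k+1}u_{i_{k+1}}p(R)$, and $\tau^3 \leq |y(\omega_ix')| \leq C$ by Lemma~\ref{lem:GoodSlot}.
\end{proof}

\subsection{Construction of the majorants}
Let $\bQ$ be the probability measure on the set of all $\omega$ which is proportional to $e^{-a(\tl)}$, and let $\varphi = -b(\tl)$. Our goal is to bound $\bE_\bQ e^{i\varphi}$. By the last claim of Lemma~\ref{lem:Phase}, there is $\varepsilon_0 \in (0, 1)$, depending on $N$, with the following property. Any assignment of at most $\kappa$ coordinates has conditional probability at least $\varepsilon_0$, given any set of other coordinates. Put
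\[
\varepsilon := \varepsilon_0\tau^{200\kappa}, \qquad T := \lfloor k/(2\kappa)\rfloor \geq m/(7\kappa).
\]

We sum over the coordinates from left to right, $\kappa$ at a time. Fix a reference configuration, and write $*$ for any part of it. For $0 \leq t \leq T$ and a configuration $\omega$ of the coordinates after $t\kappa$, put
\[
f_t(\omega) = \sum_{\omega^-}\bQ(\omega^- \mid \omega)\,e^{i(\varphi(\omega^-, \omega) - \varphi(*, \omega))},
\]
where $\omega^-$ runs through the configurations of the first $t\kappa$ coordinates. Then $f_0 = 1$ and $|\bE_\bQ e^{i\varphi}| \leq \bE_\bQ|f_T|$. Let $\upsilon$ run through the configurations of the coordinates in $((t - 1)\kappa, t\kappa]$. We have
\begin{equation}\label{eqn:Recursion}
f_t(\omega) = \sum_\upsilon\bQ(\upsilon \mid \omega)e^{i\vartheta(\upsilon, \omega)}f_{t-1}(\upsilon, \omega), \qquad \vartheta(\upsilon, \omega) := \varphi(*, \upsilon, \omega) - \varphi(*, *, \omega).
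\end{equation}
Define $U_0 = 1$ and, recursively,
\[
\bar{U}_t(\omega) = \sum_\upsilon\bQ(\upsilon \mid \omega)U_{t-1}(\upsilon, \omega), \qquad U_t = \beta_t\bar{U}_t.
\]
Here $\beta_t(\omega) = 1 - \varepsilon$ if $|f_t(\omega)|^2 \leq (1 - \varepsilon)\bar{U}_t(\omega)$, and $\beta_t(\omega) = 1$ otherwise. By induction and the Cauchy--Schwarz inequality, $|f_t|^2 \leq U_t$. Therefore
\begin{equation}\label{eqn:Product}
|\bE_\bQ e^{i\varphi}|^2 \leq \bE_\bQ U_T = \bE_\bQ\prod_{t = 1}^T\beta_t.
\end{equation}

Let $t \geq 1$, and let $\omega \neq \omega'$ be configurations of the coordinates after $t\kappa$ which first differ at the coordinate $j$. Put $d_t(\omega, \omega') = \tau^{-9}s(t\kappa, j) + \tau^{90(j - t\kappa)}$.

\begin{lemma}\label{lem:Lipschitz}
We have $|f_t(\omega) - f_t(\omega')| \leq 5d_t(\omega, \omega')U_t(\omega)^{1/2}$. Moreover, for every $\upsilon$,
\begin{equation}\label{eqn:Previous}
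|f_{t-1}(\upsilon, \omega) - f_{t-1}(\upsilon, \omega')| \leq 5\tau^{90\kappa}d_t(\omega, \omega')U_{t-1}(\upsilon, \omega)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $t$. For $t = 1$, \eqref{eqn:Previous} is trivial. For $t > 1$, it follows from the first bound for $t - 1$ and Lemma~\ref{lem:Phase}(3). By Lemma~\ref{lem:Phase}(1),
\[
|\vartheta(\upsilon, \omega) - \vartheta(\upsilon, \omega')| \leq \tau^{-9}s(t\kappa, j), \qquad \Bigl|\log\frac{\bQ(\upsilon \mid \omega')}{\bQ(\upsilon \mid \omega)}\Bigr| \leq \tau^{90(j - t\kappa)}.
\]
Indeed, the second bound holds for the conditional probabilities of entire heads, and it is preserved under summation. Now \eqref{eqn:Recursion}, \eqref{eqn:Previous}, and the Cauchy--Schwarz inequality give
\[
|f_t(\omega) - f_t(\omega')| \leq (2 + 10\tau^{90\kappa})d_t(\omega, \omega')\bar{U}_t(\omega)^{1/2}.
\]
Since $\bar{U}_t \leq 2U_t$, the induction is complete.
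\end{proof}

\begin{lemma}\label{lem:Cancel}
Let $1 \leq t \leq T$ and $t\kappa < j \leq k$. Fix $\omega_{t\kappa + 1}, \dots, \omega_{j-1}$ such that $\tau^{10 + \kappa} \leq s(t\kappa, j) \leq \tau^{10}$. Then there is a value of $\omega_j$ for which $\beta_t = 1 - \varepsilon$, whatever the coordinates after $j$.
\end{lemma}

\begin{proof}
Take $u, u', v, v'$ from Lemma~\ref{lem:Phase}(2) with $i = t\kappa$. If the claim fails, there are $\omega$ and $\omega'$ with the given middle, with $\omega_j = v$ and $\omega_j' = v'$, and with $\beta_t(\omega) = \beta_t(\omega') = 1$. By symmetry, assume that $V := \bar{U}_t(\omega) \geq \bar{U}_t(\omega')$.

For $\tilde{\omega} \in \{\omega, \omega'\}$, the $\bQ(\cdot \mid \tilde{\omega})$-average over $\upsilon$ of
\[
\bigl|e^{i\vartheta(\upsilon, \tilde{\omega})}f_{t-1}(\upsilon, \tilde{\omega}) - f_t(\tilde{\omega})\bigr|^2 + \bigl(U_{t-1}(\upsilon, \tilde{\omega}) - |f_{t-1}(\upsilon, \tilde{\omega})|^2\bigr)
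\]
equals $\bar{U}_t(\tilde{\omega}) - |f_t(\tilde{\omega})|^2$, which is at most $\varepsilon V$. Both summands are nonnegative, so each is at most $\tau^{200\kappa}V$ for every $\upsilon$. In particular, $U_{t-1}(\upsilon, \omega) \leq 4V$. Since $d_t(\omega, \omega') \leq 1$, \eqref{eqn:Previous} gives
\[
\bigl|f_t(\omega') - e^{i(\vartheta(\upsilon, \omega') - \vartheta(\upsilon, \omega))}f_t(\omega)\bigr| \leq 12\tau^{90\kappa}V^{1/2} \qquad \text{for every } \upsilon.
\]
Apply this to one $\upsilon$ ending with $u$ and one ending with $u'$. As $|f_t(\omega)| \geq V^{1/2}/2$, we obtain $|e^{ib(\square\tl)} - 1| \leq 48\tau^{90\kappa}$ for the corresponding heads and tails. But $\tau^{11 + \kappa} \leq |b(\square\tl)| \leq \tau$ by Lemma~\ref{lem:Phase}(1) and (2). This is a contradiction for small $\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Key}(2)}
Given a full configuration $\omega$ and $1 \leq t \leq T$, let $j(t)$ be the least $j > t\kappa$ with $s(t\kappa, j) \leq \tau^{10}$. It exists because $s(t\kappa, k) \leq |b|\tau^{50k}$. Since $|b| > \tau^{10}$, we always have $s(t\kappa, j(t) - 1) > \tau^{10}$.

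If $j(t) = j(t') = j$ with $t < t'$, then Lemma~\ref{lem:Phase}(3) gives
\[
\tau^{10} < s(t\kappa, j - 1) \leq \tau^{90\kappa(t' - t) - \kappa\ell_{j-1}}s(t'\kappa, j) \leq \tau^{90\kappa(t' - t) - \kappa\ell_{j-1} + 10}.
\]
So $t' - t < \ell_{j-1}/90$, and each $j$ equals $j(t)$ for at most $\ell_{j-1}$ values of $t$. Call $j$ \emph{marked} if $\ell_{j-1} = 1$ and $j = j(t)$ for some $t$, which is then unique. By \eqref{eqn:Long}, every $\omega$ has at least $T - m/(14\kappa) \geq m/(14\kappa)$ marked indices.

If $j = j(t)$ is marked, then $s(t\kappa, j) \geq \tau^{10 + \kappa}$ by Lemma~\ref{lem:Phase}(3). So Lemma~\ref{lem:Cancel} provides a value $v_j$ such that $\omega_j = v_j$ implies $\beta_t = 1 - \varepsilon$. Whether $j$ is marked, and the value $v_j$, are determined by $\omega_1, \dots, \omega_{j-1}$. Given these coordinates, the event $\omega_j = v_j$ has probability at least $\varepsilon_0$. Revealing the coordinates in order, we get
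\[
\bE_\bQ\prod_{j \text{ marked}}\frac{1 - \varepsilon\mathbf{1}_{\omega_j = v_j}}{1 - \varepsilon\varepsilon_0} \leq 1.
\]
Distinct marked indices correspond to distinct $t$. So \eqref{eqn:Product} gives $|\bE_\bQ e^{i\varphi}| \leq (1 - \varepsilon\varepsilon_0)^{m/(28\kappa)}$. By \eqref{eqn:Approx} and the bound $|z| \leq 2\tau^{-m}$, we conclude that
\[
\Bigl|\sum_\omega e^{-z(\lambda(\gamma_\omega))}\Bigr| \leq C\bigl((1 - \varepsilon\varepsilon_0)^{m/(28\kappa)} + \tau^{39m}\bigr)\sum_\omega e^{-a(\lambda(\gamma_\omega))}.
\]

Now regard $N$ as fixed. Sum this bound over the remaining fillings and over the good frames, and use Lemma~\ref{lem:Frames} for the other frames. Since $m \geq n/(4N)$, \eqref{eqn:Trivial} gives $|Z_n(z)| \leq Ce^{C_*rn - cn}$ for $|a - z_0| \leq r$, with $c$ independent of $r$. The range $|b| \leq \tau^{-k}$ contains $|b| \leq e^{c_0n/1200}$. Taking $r$ small completes the proof. \qed

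\section{Proof of Theorem~\ref{thm:Counterexample}}\label{sec:Counter}

Let $F_3$ be the free group on $s_1, s_2, s_3$, and let $F_2 = \langle s_1, s_2\rangle$. Let $\pi: F_3 \to F_2$ be the retraction which kills $s_3$, and let $H = \ker\pi$. Fix a faithful Schottky representation $\rho_1: F_3 \to \SL_2(\R)$ and a point $o \in \mathbb{H}^2$. Put $D(\gamma) = d(o, \rho_1(\gamma)o)$, and let $\delta_H > 0$ be the critical exponent of $\rho_1(H)$.

We use two known results. A normal subgroup of divergence type in a Kleinian group has the same critical exponent as the whole group \cite[Corollary 4.3]{MY09}. A normal subgroup of a convex cocompact group has the same critical exponent only if the quotient is amenable \cite{DS16}. As $F_2$ is not amenable, they imply
\begin{equation}\label{eqn:Convergent}
\sum_{\gamma \in H}e^{-\delta_HD(\gamma)} < \infty.
\end{equation}

Put $D_0 = \max(D(s_1), D(s_2))$, and choose $R > 0$ with $\delta_H(tR - D_0) > \log 3$. Let $\rho_2: F_2 \to \SL_2(\R)$ be a Schottky representation in which every cyclically reduced word $h$ has translation length at least $R|h|$. High powers of Schottky generators give such a representation. Define
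\[
\Gamma = \{(\rho_1(\gamma), \rho_2(\pi(\gamma))): \gamma \in F_3\},
\]
which we identify with $F_3$. It is torsion-free and $\{\alpha_1\}$-Anosov. Its Zariski closure meets the first factor in an infinite normal subgroup, so it contains that factor. As $\rho_2$ is Zariski dense, so is $\Gamma$. The numbers $\alpha_1(\lambda(\gamma))$ and $\alpha_2(\lambda(\gamma))$ are the translation lengths in the two factors. For cyclically reduced $\gamma$, we have $\alpha_1(\lambda(\gamma)) = D(\gamma) + O(1)$. Let $\Sigma(s)$ be the sum of $e^{-s\psi(\lambda(\gamma))}$ over all nontrivial conjugacy classes.

We first show that $\Sigma(\delta_H) < \infty$. Let $\gamma$ be cyclically reduced, and write $\pi(\gamma) = uhu^{-1}$ as a reduced word with $h$ cyclically reduced or trivial. The images of the prefixes of $\gamma$ trace a path in the Cayley tree of $F_2$, and this path must pass through $u$. So some rotation of $\gamma$ has image $h$. Using these rotations as representatives, we get
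\[
\Sigma(\delta_H) \leq C\sum_{h \in F_2}e^{-\delta_HtR|h|}\sum_{\gamma \in Hh}e^{-\delta_HD(\gamma)} \leq C\sum_{h \in F_2}e^{-\delta_H(tR - D_0)|h|} < \infty,
\]
where the second inequality uses \eqref{eqn:Convergent}.

Next, let $0 < s < \delta_H$. For each nontrivial reduced word $\gamma \in H$, there is $x \in \{s_1^{\pm1}, s_2^{\pm1}\}$ such that $\gamma xs_3x^{-1}$ is cyclically reduced as written. This word lies in $H$, so its $\psi$-length is $D(\gamma) + O(1)$. Its conjugacy class arises in this way from at most $|\gamma| + 3$ words. Since $|\gamma| \leq CD(\gamma)$, we obtain
\[
\Sigma(s) \geq c\sum_{\gamma \in H - \{1\}}\frac{e^{-sD(\gamma)}}{|\gamma| + 3} = \infty.
\]

For $s > 0$, the series $\Sigma(s)$ converges if and only if its subseries over $\Gp$ does. So that subseries has abscissa of convergence $\delta_H$, and it converges at $\delta_H$. If $\#\cP_\psi(T) \asymp e^{\delta T}/T$, it would have abscissa $\delta$ and would diverge at $\delta$. This proves the theorem. \qed

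\begin{remark}\label{rem:NoFlow}
For this group, Theorem~\ref{thm:Simple} applies to $\alpha_1 + t'\alpha_2$ for all small $t' < 0$. These lengths are not the periods of any H\"older reparametrization of the geodesic flow of $\rho_1(F_3)$. Otherwise, $\alpha_2 \circ \lambda$ would be given by the periods of a H\"older function. Its value at $s_1^ns_3s_1^{-n}s_3$ would then be $2n\alpha_2(\lambda(s_1)) + O(1)$, whereas this value is zero.
\end{remark}

\begin{thebibliography}{BCLS15}
\bibitem[Ben97]{Ben97} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).
\bibitem[BQ16]{BQ16} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.
\bibitem[BPS19]{BPS19} J. Bochi, R. Potrie, and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).
\bibitem[BL85]{BL85} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.
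\bibitem[Bow73]{Bow73} R. Bowen, \emph{Symbolic dynamics for hyperbolic flows}, Amer. J. Math. 95 (1973).
\bibitem[BR75]{BR75} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975).
\bibitem[BCLS15]{BCLS15} M. Bridgeman, R. Canary, F. Labourie, and A. Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).
\bibitem[CS24]{CS24} M. Chow and P. Sarkar, \emph{Exponential prime orbit theorems for Anosov subgroups}, arXiv:2408.11274.
\bibitem[DMS24]{DMS24} B. Delarue, D. Monclair, and A. Sanders, \emph{Locally homogeneous Axiom A flows I: projective Anosov subgroups and exponential mixing}, arXiv:2403.14257.
\bibitem[DMS25]{DMS25} B. Delarue, D. Monclair, and A. Sanders, \emph{Locally homogeneous Axiom A flows II: geometric structures for Anosov subgroups}, arXiv:2502.20195.
\bibitem[Dol98]{Dol98} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998).
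\bibitem[DS16]{DS16} R. Dougall and R. Sharp, \emph{Amenability, critical exponents of subgroups and growth of closed geodesics}, Math. Ann. 365 (2016).
\bibitem[ELO26]{ELO26} S. Edwards, M. Lee, and H. Oh, \emph{Local limit theorems and counting for transverse subgroups}, arXiv:2611.20668.
\bibitem[Gou22]{Gou22} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022).
\bibitem[GLW26]{GLW26} Y. Guedes Bonthonneau, T. Lefeuvre, and T. Weich, \emph{The spectrum of Anosov representations}, arXiv:2603.24519.
\bibitem[GW12]{GW12} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).
\bibitem[GL16]{GL16} Y. Guivarc'h and \'E. Le Page, \emph{Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016).
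\bibitem[GR85]{GR85} Y. Guivarc'h and A. Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete 69 (1985).
\bibitem[Hen93]{Hen93} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993).
\bibitem[KLP18]{KLP18} M. Kapovich, B. Leeb, and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018).
\bibitem[Lab06]{Lab06} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).
\bibitem[Li22]{Li22} J. Li, \emph{Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem[Mar04]{Mar04} G. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.
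\bibitem[MY09]{MY09} K. Matsuzaki and Y. Yabuki, \emph{The Patterson--Sullivan measure and proper conjugation for Kleinian groups of divergence type}, Ergodic Theory Dynam. Systems 29 (2009).
\bibitem[MQ25]{MQ25} R. Mohammadpour and A. Quas, \emph{Non-unique equilibrium measures and freezing phase transitions for matrix cocycles for negative $t$}, arXiv:2507.01148.
\bibitem[Nau05]{Nau05} F. Naud, \emph{Expanding maps on Cantor sets and analytic continuation of zeta functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).
\bibitem[PP22]{PP22} K. Park and M. Piraino, \emph{Transfer operators and limit laws for typical cocycles}, Comm. Math. Phys. 389 (2022).
\bibitem[PS98]{PS98} M. Pollicott and R. Sharp, \emph{Exponential error terms for growth functions on negatively curved surfaces}, Amer. J. Math. 120 (1998).
\bibitem[Rue90]{Rue90} D. Ruelle, \emph{An extension of the theory of Fredholm determinants}, Publ. Math. IH\'ES 72 (1990).
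\bibitem[Rus23]{Rus23} T. Rush, \emph{On the superadditive pressure for 1-typical, one-step, matrix-cocycle potentials}, arXiv:2308.16694.
\bibitem[Sam14]{Sam14} A. Sambarino, \emph{Quantitative properties of convex representations}, Comment. Math. Helv. 89 (2014).
\bibitem[Sam24]{Sam24} A. Sambarino, \emph{A report on an ergodic dichotomy}, Ergodic Theory Dynam. Systems 44 (2024).
\bibitem[Sto11]{Sto11} L. Stoyanov, \emph{Spectra of Ruelle transfer operators for Axiom A flows}, Nonlinearity 24 (2011).
\end{thebibliography}
\end{document}
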